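\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\CFP}{\mathrm{CFP}}
\newcommand{\IFP}{\mathrm{IFP}}
\newcommand{\Conc}{{\downdownarrows}}
\newcommand{\rt}[2]{#2|_{#1}}
\newcommand{\Amb}{\mathbf{Amb}}
\newcommand{\Nil}{\mathbf{Nil}}
\newcommand{\Left}{\mathbf{Left}}
\newcommand{\Right}{\mathbf{Right}}
\newcommand{\Pair}{\mathbf{Pair}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\False}{\mathbf{False}}
\newcommand{\rec}{\mathbf{rec}}
\newcommand{\nat}{\mathbf{nat}}
\newcommand{\name}{\mathbf{name}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Tot}{\mathbf{T}}
\newcommand{\caseof}[1]{\mathbf{case}\;#1\;\mathbf{of}\;}
\newcommand{\sa}{{\downarrow}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\re}{\mathrel{\mathbf{r}}}
\newcommand{\rea}{\mathbf{R}}
\newcommand{\reah}{\mathbf{H}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\unl}{\mathsf{unl}}
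\newcommand{\unr}{\mathsf{unr}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\step}{\longrightarrow}
\newcommand{\dstep}{\mathrel{\triangleright}}
\newcommand{\eqmu}{\stackrel{\mu}{=}}
\newcommand{\eqnu}{\stackrel{\nu}{=}}

\begin{document}

\title{Program extraction for Amb without admissibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Berger and Tsuiki showed that a proof of an admissible formula $A$ in
Concurrent Fixed Point Logic ($\CFP$) yields a program all of whose
computations realize $A^-$, the formula with its concurrency operators erased.
Admissibility rules out every specification of a function with concurrent
output. We first prove the same conclusion, for the same language and the same
realizability, for the larger class of \emph{tame} formulas. These allow
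concurrent output to depend on total inputs such as numbers, streams, infinite
trees and number-theoretic functions. None of the conditions defining tameness
can be omitted. For hereditarily total inputs of a finite type the conclusion
holds precisely when the type has level at most one. We then remove
admissibility altogether by letting realizers of functions be nondeterministic.
Every $\CFP$ proof yields a higher-order Amb program that is totally correct,
under all fair schedules, for the formula with its concurrency operators
erased. This remains true without the strictness conditions of $\CFP$ and with
an elimination rule for the concurrency operator.
\end{abstract}

\section{Introduction}

McCarthy's operator amb~\cite{McCarthy} runs two programs side by side and
returns the answer of one that terminates. It makes it possible to compute with
partial data such as the infinite Gray code of a real number~\cite{Tsuiki}, but
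its total correctness is hard to establish. Berger and Tsuiki~\cite{BT}
introduced a logic, $\CFP$, from whose proofs totally correct amb programs can
be extracted. It has an operator $\Conc(B)$, saying that a realizer of $B$ is
obtained by a race between two threads. Their final result, the Program
Extraction Theorem, turns a proof of an \emph{admissible} formula $A$ into a
program such that the limit of each fair computation realizes $A^-$, the formula
$A$ with all $\Conc$ erased.

To see what admissibility excludes, consider the most common form of a
specification,
\begin{equation}\label{eq:spec}
\forall x\,(P(x)\to\Conc(B(x))).
\end{equation}
It is inadmissible as soon as $P$ has computational content, even if $P(x)$ only
says that $x$ is a natural number. The extracted program is a function returning
pairs $\Amb(b_1,b_2)$. Computations do not enter $\lambda$-abstractions, so no
choice is ever made. In~\cite{BT} this is dealt with by fixing an $x$ for which
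$P(x)$ is provable. A realizer of $\forall x\,(P(x)\to B(x))$, however, must
select a terminating thread for all inputs at once, and it must do so
continuously. It cannot in general interleave the two threads, since a thread
may get lost in the evaluation of the input.

We determine how far the hypothesis can be relaxed, and what has to change
beyond that point.
\begin{itemize}
\item The conclusion of the Program Extraction Theorem holds for all \emph{tame}
formulas (Theorem~\ref{thm:tame}). Tameness is a decidable syntactic condition,
strictly weaker than admissibility. It allows~(\ref{eq:spec}) whenever $P$
describes total data, and it allows such specifications to be nested and to
occur inside fixed points. The resulting program is even deterministic.
\item Each of the three conditions in the definition of tameness is needed
(Proposition~\ref{prop:needed}). Totality of the input is not enough at higher
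types: if $P$ expresses hereditary totality at a finite type $\sigma$, then
$\Conc$ can always be erased from a provable instance of~(\ref{eq:spec}) if and
only if $\sigma$ has level at most one (Theorem~\ref{thm:types}).
\item If $\Amb$ may be evaluated inside function calls, and realizability
demands correctness under every fair schedule, then no hypothesis on the formula
is needed (Theorem~\ref{thm:all}). This holds for an extension of $\CFP$ in
which $\Conc(B)$ is equivalent to $B$. On first-order data, total or partial,
the results are realizers in the original sense (Theorem~\ref{thm:out}).
\end{itemize}
The second item shows that the change of realizability in the third is
unavoidable.

Organization of the paper: Sects.~\ref{sec:den} and~\ref{sec:op} recall the
programming language and develop two ways of making choices.
Sect.~\ref{sec:cfp} recalls $\CFP$ and defines tame formulas. The extraction
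theorems are in Sect.~\ref{sec:pe}. Sect.~\ref{sec:app} treats Gray code and
finite types, and Sect.~\ref{sec:concl} discusses earlier work. The longer
proofs are given in Appendix~\ref{app}.

\section{Denotational semantics}\label{sec:den}

\subsection{Programs and types}

Unless stated otherwise, definitions are those of~\cite{BT}; see
also~\cite{IFP} and the extended version~\cite{BTlong}. Programs are given by
\begin{align*}
M,N ::={}& a \mid \lambda a.\,M \mid M\,N \mid M\sa N \mid \rec\,M \mid \bot
 \mid \mathsf{C}(\vec M)\\
 &\mid \caseof{M}\{\mathsf{C}_1(\vec a_1)\to N_1;\ldots\}.
\end{align*}
Here $M\sa N$ is strict application. A constructor $\mathsf{C}$ is either the
binary $\Amb$ or one of the \emph{data constructors} $\Nil,\Left,\Right,\Pair$.
A closed program $M$ denotes an element $\val{M}$ of the Scott domain
\[
D=(\Nil+\Left(D)+\Right(D)+\Pair(D^2)+\Amb(D^2)+\Fun(D\to D))_\bot ,
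\]
where $\Amb$ is just a second pairing. We use program notation for elements of
$D$ as well.

Types are built from type variables and $\one$ by $+$, $\times$, $\Rightarrow$,
the type former $\mathbf{A}(\rho)$ for $\Amb$-pairs, and contractive, strictly
positive fixed points $\mathbf{fix}\,\alpha.\rho$. A closed type $\rho$ denotes
a subset of $D$ that contains $\bot$ and is closed under directed suprema. We
write $a:\rho$ for membership. A fixed point type equals its unfolding, and the
usual typing rules are sound.

Numbers are identified with the numerals $\Right^n(\Left(\Nil))$ of type
$\nat=\mathbf{fix}\,\alpha.\one+\alpha$. These are compact and maximal in $D$.
Every partial recursive function is computed on numerals by a typed program.
We write $\unl,\unr$ for the programs that strip off $\Left$ and $\Right$,
$\pi_1,\pi_2$ for the projections of $\Pair$, and $\kappa_1,\kappa_2$ for those
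of $\Amb$.

The \emph{total trees} form the largest subset of $D$ each of whose elements is
a data constructor applied to total trees. A total tree is the supremum of its
\emph{cut-offs}, obtained by replacing all subtrees at depth $n$ by $\bot$.

\subsection{Transfer of fixed points}

The next lemma isolates the argument used for fixed points in the proof of the
Faithfulness Theorem of~\cite{BT}.

\begin{lemma}\label{lem:transfer}
Let $F$ and $G$ be monotone operators on the subsets of $U$ and $U'$, and let
$R\subseteq U\times U'$. Write $S\preceq S'$ if the image $R[S]$ is contained in
$S'$. If $S\preceq S'$ always implies $F(S)\preceq G(S')$, then
$\mu F\preceq\mu G$ and $\nu F\preceq\nu G$.
\end{lemma}
\begin{proof}
Let $S$ be the largest set with $S\preceq\mu G$. Then
$F(S)\preceq G(\mu G)=\mu G$, so $F(S)\subseteq S$ and $\mu F\subseteq S$.
Let $S'=R[\nu F]$. Then $\nu F=F(\nu F)\preceq G(S')$, so $S'\subseteq G(S')$
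and $S'\subseteq\nu G$.\qed
\end{proof}

\section{Operational semantics}\label{sec:op}

\subsection{Computations}

In~\cite{BT}, closed programs are reduced to weak head normal form (a
$\lambda$-abstraction or a term beginning with a constructor, possibly $\Amb$)
by a deterministic, computable relation $\rightsquigarrow$. A \emph{computation}
is a fair reduction sequence that also evaluates under data constructors and
makes choices at the $\Amb$s it meets there. It has a limit in $D$. We need the
following two facts.
\begin{description}
\item[(A1)] $\val{M}\neq\bot$ iff $M$ reduces by $\rightsquigarrow$ to a weak
head normal form.
\item[(A2)] If $\val{M}$ has a type not containing $\mathbf{A}$, then every
computation of $M$ has limit $\val{M}$.
\end{description}
(A1) is the Adequacy Lemma of~\cite{BT}, together with the fact that
$\rightsquigarrow$ preserves denotations. (A2) is a special case of their
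Computational Adequacy Theorem. That theorem says that the limit arises from
$\val{M}$ by making choices at the $\Amb$s outside of functions, and here there
are none.

\subsection{Making choices by names}

No continuous function selects a defined component from every pair that has one.
A selection becomes possible if each component comes with a description. Let
$\#K$ be the G\"odel number of a program $K$, and put
$\name=\nat\Rightarrow\nat$. We say that $p:\name$ \emph{names} $a\in D$ if
there are closed programs $K_n$ with $p\,n=\#K_n$ such that the $\val{K_n}$ form
an increasing chain with supremum $a$. The sequence $(K_n)$ need not be
computable. For closed $M$, the program $\overline{M}=\lambda n.\,\#M$ names
$\val{M}$.

\begin{lemma}\label{lem:names}
There are closed typed programs with the following properties.
\begin{enumerate}
\item[(1)] If $p$ names $a$ and $q$ names $b$, then $p\cdot q$ names $a\,b$.
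\item[(2)] If $p$ names $a$ and $q$ names $b$, and not both $a,b$ are $\bot$,
then either $\mathsf{race}\,p\,q=\Left(\Nil)$ and $a\neq\bot$, or
$\mathsf{race}\,p\,q=\Right(\Nil)$ and $b\neq\bot$.
\item[(3)] For each closed type $\rho$ without $\Rightarrow$ and $\mathbf{A}$,
the program $\mathsf{quote}_\rho:\rho\Rightarrow\name$ maps every total tree of
type $\rho$ to a name of it.
\end{enumerate}
\end{lemma}

\subsection{Making choices inside function calls}\label{sub:fair}

For Sect.~\ref{sub:all} we use McCarthy's original reading of $\Amb$, in which a
choice is made wherever a value is needed. Fairness is built into the steps, in
the style of~\cite{LM,CHS}. Here programs are closed and contain no case
analysis on $\Amb$. A \emph{value} $V$ is a $\lambda$-abstraction or a program
beginning with a data constructor. A \emph{frame} $K$ is one of $[\,]\,N$,
$M\sa[\,]$ and $\caseof{[\,]}\{\ldots\}$. The \emph{basic steps} are
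\begin{gather*}
(\lambda a.M)\,N\step M[N/a],\qquad M\sa V\step M\,V,\qquad
\rec\,M\step M\,(\rec\,M),\\
\caseof{\mathsf{C}(\vec M)}\{\ldots;\mathsf{C}(\vec a)\to N;\ldots\}
 \step N[\vec M/\vec a],\qquad \bot\step\bot,
\end{gather*}
and $K[V]\step\bot$ if none of these applies. The relation $\step$ is generated
by the basic steps and the rules
\[
\frac{M\step M'}{K[M]\step K[M']}\qquad
\frac{M_i\step^*V\ \text{ for some } i}{\Amb(M_1,M_2)\step V}
\]
\[
\frac{M_1\step^+M_1'\qquad M_2\step^+M_2'}{\Amb(M_1,M_2)\step\Amb(M_1',M_2')}\,.
\]
The last rule is one \emph{round} of a fair scheduler: each thread advances by
an arbitrary positive amount. By structural induction, the irreducible programs
are exactly the values.

Let $\Val(M)=\{V\mid M\step^*V\}$. We say that $M$ \emph{terminates} if it has
no infinite reduction sequence, in which case $\Val(M)\neq\emptyset$. For a set
$S$ of values put
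\[
S^\Downarrow=\{M\mid M\text{ terminates and }\Val(M)\subseteq S\}.
\]
Write $M\dstep N$ if $M$ reduces to $N$ by basic steps performed inside nested
frames. Using $\rec$ and tuples, any finite system of recursion equations can be
solved so that each equation holds with $\dstep$ in place of~$=$.

\begin{lemma}\label{lem:eval}
\begin{enumerate}
\item[(1)] If $M\dstep N$, then $\Val(M)=\Val(N)$, and $M$ terminates iff $N$
does.
\item[(2)] $\Val(K[M])=\bigcup_{V\in\Val(M)}\Val(K[V])$, and $K[M]$ terminates
if $M$ and all these $K[V]$ do.
\item[(3)] $\Val(\Amb(M_1,M_2))=\Val(M_1)\cup\Val(M_2)$, and $\Amb(M_1,M_2)$
terminates if at least one $M_i$ does.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each of the steps is the only one available. (2) A reduction sequence of
$K[M]$ reduces $M$ until it is a value. (3) A reduction sequence consists of
rounds, followed by at most one choice, which ends it. Infinitely many rounds
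give infinite reduction sequences of both $M_i$.\qed
\end{proof}

The set $\out(M)\subseteq D$ of \emph{results} of $M$ is obtained by continuing
the evaluation under data constructors. It is the largest relation such that
$d\in\out(M)$ implies one of the following: $d=\bot$ and $M$ has an infinite
reduction sequence; or $M\step^*\mathsf{C}(\vec N)$ and $d=\mathsf{C}(\vec d)$
for a data constructor $\mathsf{C}$, with $d_i\in\out(N_i)$ for all $i$.

\section{CFP and tame formulas}\label{sec:cfp}

\subsection{Syntax}

Formulas of $\CFP$ are built over a many-sorted language from equations and
$P(\vec t)$ by $\land,\lor,\to,\forall,\exists$, \emph{restriction} $\rt{A}{B}$
and \emph{concurrency} $\Conc(B)$. A predicate $P$ is a constant, a variable
$X$, an abstraction $\lambda\vec x\,A$, or a fixed point $\Box(\lambda X\,Q)$
with $\Box\in\{\mu,\nu\}$. Formulas and predicates are \emph{expressions}.
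$\IFP$ is the fragment without restriction and concurrency. We put
$\False=\mu(\lambda X\,X)$ and $\neg A=A\to\False$.

We call $A$ the \emph{premise} of $A\to B$ and of $\rt{A}{B}$. An occurrence is
\emph{positive} or \emph{negative} according as it lies in an even or an odd
number of premises, and \emph{strictly positive} (s.p.) if it lies in none. In
$\Box(\lambda X\,Q)$, the \emph{binder} of $X$, all free occurrences of $X$ in
$Q$ must be s.p. Bound predicate variables are assumed distinct, and
subexpressions are always understood as occurrences.

An expression is \emph{quasi-closed} if it has no free predicate variables. It
is \emph{Harrop} if it has no s.p.\ disjunction, restriction, $\Conc$ or free
predicate variable, and \emph{nc} if it has none of these at all. The letter $H$
is reserved for Harrop formulas. In $\rt{A}{B}$ and $\Conc(B)$, the formula $B$
must be \emph{strict}. Harrop formulas, disjunctions, and conjunctions and
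implications of two non-Harrop formulas are strict. Strictness is preserved by
quantifiers, fixed points and conjunction with a Harrop formula.

We write $A^-$ for the result of erasing every $\Conc$ in $A$ and replacing
every $\rt{C}{B}$ by $C\to B$. This is the classical reading of $A$ given
in~\cite{BT}, and for formulas without restriction it is their $A^-$.

\subsection{Proof rules}

$\CFP$ has the rules of intuitionistic logic with equality, and nc sentences may
be used as axioms. For $\Phi=\lambda X\,Q$ it has closure,
$\Phi(\mu\Phi)\subseteq\mu\Phi$, and coclosure, $\nu\Phi\subseteq\Phi(\nu\Phi)$.
Induction infers $\mu\Phi\subseteq P$ from $\Phi(P)\subseteq P$, and coinduction
infers $P\subseteq\nu\Phi$ from $P\subseteq\Phi(P)$. The remaining rules are
these, where in (Rest-intro) $A,B_0,B_1$ must be Harrop:
\[
\begin{array}{l@{\qquad}rcl}
\text{Rest-intro}& A\to B_0\lor B_1,\ \ \neg A\to B_0\land B_1&\vdash&
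   \rt{A}{(B_0\lor B_1)}\\
\text{Rest-bind}& \rt{A}{B},\ \ B\to\rt{A}{B'}&\vdash&\rt{A}{B'}\\
\text{Rest-return}& B&\vdash&\rt{A}{B}\\
\text{Rest-antimon}& A'\to A,\ \ \rt{A}{B}&\vdash&\rt{A'}{B}\\
\text{Rest-mp}& \rt{A}{B},\ \ A&\vdash&B\\
\text{Rest-efq}& &\vdash&\rt{\False}{B}\\
\text{Rest-stab}& \rt{A}{B}&\vdash&\rt{\neg\neg A}{B}\\
\text{Conc-lem}& \rt{A}{B},\ \ \rt{\neg A}{B}&\vdash&\Conc(B)\\
\text{Conc-return}& B&\vdash&\Conc(B)\\
\text{Conc-mp}& A\to B,\ \ \Conc(A)&\vdash&\Conc(B)
\end{array}
\]
The system $\CFP^+$ is obtained by dropping the strictness requirement and
adding
\[
\begin{array}{l@{\qquad}rcl}
\text{Conc-elim}& \Conc(B)&\vdash&B\\
\text{Rest-or}& \rt{A_0}{B},\ \ \rt{A_1}{B}&\vdash&\rt{A_0\lor A_1}{B}.
\end{array}
\]

\subsection{Tame formulas}

\emph{Data expressions} are generated from Harrop $\IFP$ formulas and predicate
variables by $\land$, $\lor$, quantifiers, abstraction, application to terms,
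$\mu$ and $\nu$. For \emph{total expressions} we allow in addition the step from
$B$ to $\forall x\,(\NN(x)\to B)$, where
\[
\NN(x)\eqmu x=0\lor\exists y\,(x=y+1\land\NN(y)).
\]
No axioms for $0$ and $+1$ are assumed. Examples are $\NN$ itself, the predicate
of having a fast rational Cauchy sequence, and the signed digit predicate
\[
\mathbf{S}(x)\eqnu|x|\le1\land
\exists d\,(((d=-1\lor d=1)\lor d=0)\land\mathbf{S}(2x-d)).
\]

Call an expression \emph{active} if it has a free predicate variable or an s.p.\
occurrence of $\Conc$. The \emph{spine} of a quasi-closed formula consists of
those s.p.\ subexpressions $E$ such that $E$ and all subexpressions containing
$E$ are active. Expressions on the spine are non-Harrop, and their premises are
quasi-closed.

\begin{definition}
A quasi-closed $\CFP$ formula is \emph{tame} if
\begin{description}
\item[(T1)] every positive occurrence of $\Conc$ is strictly positive;
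\item[(T2)] every occurrence of a restriction is positive;
\item[(T3)] for every implication $P\to B$ on the spine, $P^-$ is total.
\end{description}
\end{definition}

For comparison we recall admissibility. The \emph{F-positions} are generated by
three rules. An implication between two non-Harrop formulas is at F-position. So
is the binder of a variable that occurs at F-position. So is everything inside
an expression at F-position. A quasi-closed formula is \emph{admissible} if it
has no restrictions and every $\Conc$ is s.p.\ and not at F-position.

\begin{lemma}\label{lem:adm}
Every admissible formula is tame.
\end{lemma}
\begin{proof}
(T1) and (T2) are clear. For (T3) we show that $P$ is Harrop whenever $P\to B$
is on the spine. Otherwise $P\to B$ is at F-position. Let $E$ be the largest
subexpression at F-position that contains it. Then $E$ is active and contains no
$\Conc$, so it has a free predicate variable. The binder of that variable is at
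F-position and larger than $E$, a contradiction.\qed
\end{proof}

\begin{example}
For quasi-closed total $P$ and a quasi-closed strict $\IFP$ formula $B$, the
formula~(\ref{eq:spec}) is tame. The example of inadmissibility given
in~\cite{BT},
\[
\mu(\lambda X\,\lambda x\,\Conc(x=0\lor\forall y\,(\NN(y)\to X(f(x,y)))))(t),
\]
is tame as well.
\end{example}

A quasi-closed formula is \emph{normal} if it has no restrictions, every $\Conc$
is s.p.\ and applied to a disjunction, and every premise on the spine is a data
formula.

\begin{lemma}\label{lem:normal}
For every tame $A$ one can construct a normal $A^*$ and $\CFP$ proofs of
$A\to A^*$ and of $(A^*)^-\to A^-$.
\end{lemma}

\section{Program extraction}\label{sec:pe}

We work in an arbitrary classical model of the axioms, with nonempty sorts and
arbitrary values for the free first-order variables. The programs we construct
depend on neither the model nor these values.

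\subsection{Realizability}\label{sub:real}

We recall the type $\tau(A)$ and the relation $a\re A$ from~\cite{BT}. A Harrop
formula $H$ has type $\one$, and $a\re H$ iff $a=\Nil$ and $\reah(H)$. Here
$\reah(H)$ says that $H$ is true when each premise $C$ of an s.p.\ implication
is read as `$C$ has a realizer'. For nc formulas this is plain truth. For
non-Harrop $A$ the clauses are as follows, those mentioning $H$ taking
precedence.
\[
\begin{array}{l@{\quad}l@{\quad}l}
A&\tau(A)&a\re A\\\hline
H\land B,\ B\land H&\tau(B)&\reah(H)\text{ and }a\re B\\
H\to B&\tau(B)&a:\tau(B),\text{ and }a\re B\text{ if }\reah(H)\\
B\land C&\tau(B)\times\tau(C)&a=\Pair(b,c),\ b\re B,\ c\re C\\
B\lor C&\tau(B)+\tau(C)&a=\Left(b),\ b\re B;\text{ or }a=\Right(c),\ c\re C\\
B\to C&\tau(B)\Rightarrow\tau(C)&a:\tau(A),\text{ and }(a\,b)\re C
   \text{ for all }b\re B\\
\forall x\,B,\ \exists x\,B&\tau(B)&a\re B\text{ for all, resp.\ some, }x\\
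\rt{C}{B}&\tau(B)&a:\tau(B);\ a\neq\bot\text{ if $C$ has a realizer};\\
 &&a\re B\text{ if }a\neq\bot\\
\Conc(B)&\mathbf{A}(\tau(B))&a=\Amb(b_1,b_2),\ b_i:\tau(B),
   \text{ some }b_i\neq\bot,\\
 &&\text{and every }b_i\neq\bot\text{ realizes }B
\end{array}
\]
A non-Harrop predicate $P$ is interpreted by a set $\rea(P)$ of pairs
$(\vec x,a)$, and a formula is treated as a predicate without arguments. For
non-Harrop $P=\Box(\lambda X\,Q)$, the set $\rea(P)$ is the least or greatest
fixed point of $\rea(Q)$ as a function of the interpretation of $X$. Its type is
$\mathbf{fix}\,\alpha_X.\tau(Q)$, where $\tau(X)=\alpha_X$. Inside a
quasi-closed formula we read $\alpha_X$ as the type of the binder of $X$, so
that all types are closed. Realizers of $A$ have type $\tau(A)$. We use
Soundness Theorem~I of~\cite{BT} in the following form.
\begin{description}
\item[(S)] From a $\CFP$ proof of a quasi-closed formula $A$ one can extract a
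closed program of type $\tau(A)$ that realizes $A$ in every model of the axioms
used.
\end{description}

\begin{lemma}\label{lem:total}
Every realizer of a quasi-closed data formula is a total tree.
\end{lemma}

\subsection{Extraction for tame formulas}

Let $A$ be normal. We traverse a realizer of $A$ along the spine and carry along
a name of the part being visited. An incoming argument is a total tree, so it
can be quoted and added to the name. At $\Conc$, the name decides the race.

Formally, let $E$ be $A$, an expression on its spine, or an immediate s.p.\
subexpression of the latter. We define closed programs
\[
\res_E:\tau(E)\Rightarrow\name\Rightarrow\tau(E^-)
\]
by one simultaneous recursion. Let $\langle B,F\rangle$ abbreviate
$\res_B\,(F\,a)\,(\overline{F}\cdot p)$. If $E$ is not on the spine, then
$\res_E\,a\,p=a$. On the spine, $\res_E\,a\,p=\res_{E'}\,a\,p$ if $E$ is one of
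\[
\forall x\,E',\ \ \exists x\,E',\ \ \lambda\vec x\,E',\ \ E'(\vec t),\ \
\Box(\lambda X\,E'),\ \ H\to E',\ \ H\land E',\ \ E'\land H,
\]
or if $E$ is a variable with binder $E'$. The remaining cases are
\begin{align*}
\res_{B\land C}\,a\,p&=\Pair(\langle B,\pi_1\rangle,\langle C,\pi_2\rangle)\\
\res_{B\lor C}\,a\,p&=\caseof{a}\{\Left(\_)\to\Left(\langle B,\unl\rangle);\\
 &\hspace{6.2em}\Right(\_)\to\Right(\langle C,\unr\rangle)\}\\
\res_{P\to B}\,a\,p&=\lambda b.\ \res_B\,(a\,b)\,
   (p\cdot\mathsf{quote}_{\tau(P)}\,b)\\
\res_{\Conc(B)}\,a\,p&=\caseof{\mathsf{race}\,(\overline{\kappa_1}\cdot p)\,
   (\overline{\kappa_2}\cdot p)}\\
 &\qquad\{\Left(\_)\to\langle B,\kappa_1\rangle;\
   \Right(\_)\to\langle B,\kappa_2\rangle\}.
\end{align*}

\begin{lemma}[Resolution]\label{lem:res}
If $A$ is normal, $a\re A$ and $p$ names $a$, then $(\res_A\,a\,p)\re A^-$.
\end{lemma}

\begin{theorem}[Program Extraction for tame formulas]\label{thm:tame}
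From a $\CFP$ proof of a tame formula $A$ one can extract a closed program
$M:\tau(A^-)$ such that the limit of every computation of $M$ realizes $A^-$ in
every model of the axioms used. All these limits are equal to $\val{M}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:normal} and (S) there are closed programs $L$ realizing $A^*$
and $F$ realizing $(A^*)^-\to A^-$. By Lemma~\ref{lem:res}, the program
$N=\res_{A^*}\,L\,\overline{L}$ realizes $(A^*)^-$. If $A^-$ is Harrop, put
$M=\Nil$. Otherwise put $M=F$ if $(A^*)^-$ is Harrop and $M=F\,N$ if not. In
each case $\val{M}\re A^-$. Since $\tau(A^-)$ does not contain $\mathbf{A}$,
(A2) applies.\qed
\end{proof}

\paragraph*{Remarks.}
By Lemma~\ref{lem:adm}, the theorem covers every formula covered by the Program
Extraction Theorem of~\cite{BT}. The given proof of $A$ enters only through (S).
Hence the theorem persists when $\CFP$ is extended by rules that are realized by
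programs, such as (Rest-Markov) of~\cite{BT}.

One need not resolve all races. To keep an occurrence $\Conc(B)$ of a normal
formula, use the clause
$\Amb(\langle B,\kappa_1\rangle,\langle B,\kappa_2\rangle)$ instead. As $B$ is a
disjunction, $\res_B$ sends $\bot$ to $\bot$ and realizers to defined realizers.
So Lemma~\ref{lem:res} holds with that occurrence left in the conclusion.

\subsection{Extraction for all formulas}\label{sub:all}

We now use the reduction of Sect.~\ref{sub:fair}. To each $\CFP^+$ formula $A$
we assign a set $\VV(A)$ of values, and we put
\[
M\Vdash A\quad\text{iff}\quad M\in\VV(A)^\Downarrow .
\]
Thus $M\Vdash A$ says that, under every fair schedule, $M$ terminates with a
value in $\VV(A)$. An equation, or a predicate constant applied to terms, gets
$\{\Nil\}$ if it is true and $\emptyset$ otherwise. Further,
\begin{align*}
\VV(A\land B)&=\{\Pair(M,N)\mid M\Vdash A,\ N\Vdash B\}\\
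\VV(A\lor B)&=\{\Left(M)\mid M\Vdash A\}\cup\{\Right(N)\mid N\Vdash B\}\\
\VV(A\to B)&=\{V\mid V\,N\Vdash B\text{ for all }N\Vdash A\}\\
\VV(\forall x\,A)&=\textstyle\bigcap_x\VV(A),\qquad
\VV(\exists x\,A)=\bigcup_x\VV(A),\qquad \VV(\Conc(B))=\VV(B)\\
\VV(\rt{A}{B})&=\{\Left(M)\mid\Val(M)\subseteq\VV(B),\
   M\text{ terminates if }\VV(A)\neq\emptyset\}.
\end{align*}
A predicate is interpreted by a set $S$ of pairs $(\vec x,V)$, with sections
$S(\vec x)$. Predicate variables are interpreted by an environment, and
abstraction and application have their obvious meaning. Write $\VV_S(Q)$ for
$\VV(Q)$ with $X$ interpreted by $S$. Then $\VV(\Box(\lambda X\,Q))$ is the
least or greatest fixed point of the monotone operator
\begin{equation}\label{eq:op}
S\ \mapsto\ \{(\vec x,\Left(M))\mid M\in\VV_S(Q)(\vec x)^\Downarrow\}.
\end{equation}
For restrictions and fixed points, $\Left$ serves only to delay evaluation.
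The arguments $N$ of a function may themselves be nondeterministic, and
different runs of a realizer of $\exists x\,A$ may belong to different witnesses.

\begin{lemma}\label{lem:harrop}
For every Harrop formula $H$ there is a closed program $c_H$ such that
$c_H\Vdash H$ whenever $\VV(H)\neq\emptyset$. If $H$ is nc, then
$\VV(H)\neq\emptyset$ iff $H$ is true.
\end{lemma}

Write $f:S\rightarrowtail S'$ if $f\,V\in S'(\vec x)^\Downarrow$ for all
$(\vec x,V)\in S$. By Lemma~\ref{lem:eval}, this implies
$f\sa M\in S'(\vec x)^\Downarrow$ for all $M\in S(\vec x)^\Downarrow$.

\begin{lemma}\label{lem:map}
If $Q$ is s.p.\ in $X$, there is a program $m_Q[f]$ with one free variable $f$
such that, for closed $f$, $f:S\rightarrowtail S'$ implies
$m_Q[f]:\VV_S(Q)\rightarrowtail\VV_{S'}(Q)$.
\end{lemma}

\begin{theorem}[Program Extraction for all formulas]\label{thm:all}
From a $\CFP^+$ proof of any formula $A$ one can extract a closed program $M$
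such that $M\Vdash A'$ in every model of the axioms used, where $A'$ is $A$ with
every $\Conc$ erased. If all restrictions in $A$ are positive, one can also
extract $M$ with $M\Vdash A^-$.
\end{theorem}

It remains to connect $\Vdash$ with the original realizability.
\emph{Observable} expressions are generated from nc formulas and predicate
variables by $\land$, $\lor$, implication with an nc premise, quantifiers,
abstraction, application to terms, $\mu$ and $\nu$. They describe first-order
data that may be infinite and partial.

\begin{theorem}[Observation]\label{thm:out}
For every quasi-closed observable formula $A$ there is a closed program $o_A$
such that, whenever $M\Vdash A$, every $d\in\out(o_A\sa M)$ satisfies $d\re A$.
\end{theorem}

\section{Applications}\label{sec:app}

\subsection{Infinite Gray code}

Over the reals, let $\mathbf{t}(x)=1-2|x|$ and
\[
\mathbf{D}(x)\ =\ x\neq0\to(x\le0\lor x\ge0),\qquad
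\mathbf{G}(x)\eqnu|x|\le1\land\mathbf{D}(x)\land\mathbf{G}(\mathbf{t}(x)).
\]
The realizers of $\mathbf{G}(x)$ are the infinite Gray codes of $x$. The
inclusion $\mathbf{S}\subseteq\mathbf{G}$ is proved in~\cite{IFP}. The
inadmissible formula $\mathbf{G}\subseteq\mathbf{S}_2$, where
$\mathbf{S}_2^-=\mathbf{S}$, is proved in~\cite{BT}.
Theorem~\ref{thm:all} applies to the latter and gives a single program
$M\Vdash\mathbf{G}\subseteq\mathbf{S}$. By Theorem~\ref{thm:out}, for every
$N\Vdash\mathbf{G}(x)$, all results of $o_{\mathbf{S}(x)}\sa(M\,N)$ are signed
digit representations of $x$. In $\CFP^+$ the predicates $\mathbf{S}$ and
$\mathbf{G}$ are equivalent, so they may be exchanged at any position of any
theorem before a program is extracted.

With realizers in $D$, partial inputs of this kind are a real obstacle. The
first example below is the familiar reason why Gray code requires
nondeterminism~\cite{Tsuiki}.

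\begin{proposition}\label{prop:needed}
For each of \textup{(T1)--(T3)} there is a $\CFP$ theorem $A$ about the reals
that violates only this condition and for which $A^-$ has no realizer in $D$.
\end{proposition}
\begin{proof}
(T3). The formula
\[
A=\forall x\,(\mathbf{D}(x)\land\mathbf{D}(\mathbf{t}(x))\to
 \Conc((x\le0\lor x\ge0)\lor|x|\le1/2))
\]
is proved in~\cite[Sect.~5.2]{BT}. Put $l=\Left(\Nil)$ and $r=\Right(\Nil)$. At
$x=-1$, $-\frac12$, $-\frac14$, $0$, $\frac14$, $\frac12$, $1$ the premise is
realized by the pairs
\[
(l,l)\sqsupseteq(l,\bot)\sqsubseteq(l,r)\sqsupseteq(\bot,r)\sqsubseteq(r,r)
\sqsupseteq(r,\bot)\sqsubseteq(r,l).
\]
A realizer of $A^-$ is monotone and maps these to maximal elements, hence all to
the same one. But no disjunct holds for both $-1$ and $1$.

(T1). For the same $A$, take $\neg\neg A$. Its spine is empty, and
$\reah(\neg\neg A^-)$ says that $A^-$ has a realizer.

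(T2). Let $C$ be $x=0\lor x\neq0$. By (Rest-stab) and (Rest-mp), $\CFP$ proves
$\forall x\,(\rt{C}{C}\to(\neg\neg C\to C))$. A realizer of
$\forall x\,((C\to C)\to(\neg\neg C\to C))$ would map the identity to one
element realizing $C$ for all $x$, which is impossible.\qed
\end{proof}

\subsection{Total inputs of finite type}

One might expect that partial inputs are the only reason for (T3). This is not
so. Consider the finite types $\sigma::=\iota\mid\sigma\to\sigma$, where $\iota$
has level $0$ and $\rho\to\sigma$ has level
$\max(\mathrm{level}(\rho)+1,\mathrm{level}(\sigma))$. Put $1=\iota\to\iota$ and
$2=1\to\iota$. We take one sort for each finite type and use the full
set-theoretic type structure over the natural numbers as the model. Function
symbols are introduced as needed, and nc sentences true in the model may be used
as axioms. Hereditary totality is expressed by
\[
\Tot_\iota=\NN,\qquad
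\Tot_{\rho\to\sigma}(f)=\forall x\,(\Tot_\rho(x)\to\Tot_\sigma(f(x))).
\]

\begin{theorem}\label{thm:types}
Let $\sigma$ be a finite type, and consider formulas
$A=\forall z\,(\Tot_\sigma(z)\to\Conc(B))$ with $B$ a quasi-closed $\IFP$
formula.
\begin{enumerate}
\item[(1)] If $\sigma$ has level at most one and $\CFP$ proves $A$, then $A^-$
is realized by a program.
\item[(2)] If $\sigma$ has level at least two, there is a disjunction $B$ of
four nc formulas such that $\CFP$ proves $A$, but $A^-$ has no realizer in $D$,
computable or not.
\end{enumerate}
\end{theorem}
\begin{proof}
In (1), $\Tot_\sigma$ is a total expression, so Theorem~\ref{thm:tame} applies.
We prove (2), first for $\sigma=2$.

\emph{The formula.} Let $\mathrm{m}(\beta)$ be the least zero of a function
$\beta$ of type $1$, and $0$ if there is none. For $F$ of type $2$ put
\[
\alpha_F(n)=F(\lambda k.\,n+1),\qquad
g_F(n)=\mathrm{m}(\lambda k.\,\alpha_F(n+k)),
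\]
and consider the nc formulas
\[
\begin{array}{l@{\qquad}l}
A_0:\ \forall n\,\exists k\ \alpha_F(n+k)=0,&C_0:\ F(g_F)=0,\\
A_1:\ \exists n\ \alpha_F(n)\neq0,&
C_1:\ \text{the least $n$ with $\alpha_F(n)\neq0$ is even}.
\end{array}
\]
Let $B_i=(A_i\to C_i)\lor(A_i\to\neg C_i)$ and $B(F)=B_0\lor B_1$.

\emph{Provability.} We need Markov's principle in the form
\begin{equation}\label{eq:markov}
\Tot_1(\beta)\land\exists k\,\beta(k)=0\ \to\ \NN(\mathrm{m}(\beta)),
\end{equation}
which is derived as in~\cite{Gauss}. Let $W(n)\eqmu(\beta(n)\neq0\to W(n+1))$.
The sentence $\forall\beta\,(\exists k\,\beta(k)=0\to W(0))$ is nc and true.
Assume the hypotheses of~(\ref{eq:markov}). By induction on $W$ we show that
$W(n)$ implies $n\le\mathrm{m}(\beta)\to\NN(n)\to\NN(\mathrm{m}(\beta))$.
Indeed, $\NN(\beta(n))$ lets us decide whether $\beta(n)=0$. If so, then
$n=\mathrm{m}(\beta)$. If not, then $n+1\le\mathrm{m}(\beta)$ and the induction
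hypothesis applies. Taking $n=0$ gives~(\ref{eq:markov}).

Now assume $\Tot_2(F)$. Then $\Tot_1(\alpha_F)$. Under $A_0$,
(\ref{eq:markov}) gives $\Tot_1(g_F)$, hence $\NN(F(g_F))$, hence
$C_0\lor\neg C_0$. Under $A_1$, we apply~(\ref{eq:markov}) to
$\lambda n.\max(1-\alpha_F(n),0)$ and decide the parity of the result, which
gives $C_1\lor\neg C_1$. Thus $A_i\to B_i$ for $i=0,1$. Since $\neg A_i$ implies
both disjuncts of $B_i$, (Rest-intro) yields $\rt{A_i}{B_i}$. By (Rest-bind) and
(Rest-return) we get $\rt{A_i}{B(F)}$. The nc formula $\neg A_0\to A_1$ is true
for all $F$, so (Rest-antimon) and (Conc-lem) give $\Conc(B(F))$.

\emph{Unrealizability.} Suppose that $c$ realizes
$\forall F\,(\Tot_2(F)\to B(F))$. Let $F$ be a functional whose value at $f$
depends only on the restriction of $f$ to a fixed finite set $I$, and let
$m\le\infty$. Let $u(F,I,m)\in D$ be the function that maps $a$ to $F(f)$ if $f$
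satisfies $a\,i=f(i)<m$ for all $i\in I$, and to $\bot$ if there is no such $f$.
It is continuous because numerals are compact and maximal.

The element $u(F,I,\infty)$ realizes $\Tot_2(F)$. So $c$ maps it to one of four
compact maximal elements, which indicates a true disjunct of $B(F)$. Enlarging
$I$ decreases $u(F,I,\infty)$. By monotonicity the indicated disjunct therefore
does not depend on $I$, and we call it $c(F)$. Moreover $u(F,I,\infty)$ is the
supremum of the chain of the $u(F,I,m)$ with $m$ finite. By continuity:
\begin{itemize}
\item[$(*)$] Given $F$ and $I$, there is a finite $m$ such that $c(F')=c(F)$ for
all $F'$ that depend only on $I$ and satisfy $u(F',I,m)=u(F,I,m)$.
\end{itemize}
Let $O$ be the constant zero functional. For $n,k\ge1$ define $\{0,1\}$-valued
functionals by
\begin{align*}
F_n(f)=1&\iff n<f(0),\\
F_{n,k}(f)=1&\iff n<f(0)\le n+k,\ \text{ or }\ f(0)=0\text{ and }f(n)=k.
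\end{align*}
Then $\alpha_O=0^\omega$, $\alpha_{F_n}=0^n1^\omega$ and
$\alpha_{F_{n,k}}=0^n1^k0^\omega$.

For $n\ge m$ we have $u(F_n,\{0\},m)=u(O,\{0\},m)$. By $(*)$, $c(F_n)=c(O)$ for
all large $n$. The disjunct $A_0\to\neg C_0$ fails for $O$. The disjunct
$A_1\to C_1$ fails for $F_n$ with $n$ odd, and $A_1\to\neg C_1$ fails for $F_n$
with $n$ even. Hence $c(O)$ is $A_0\to C_0$. Fix $n\ge1$ with $c(F_n)=c(O)$.

For $k\ge m$ we have $u(F_{n,k},\{0,n\},m)=u(F_n,\{0,n\},m)$. By $(*)$,
$c(F_{n,k})$ is $A_0\to C_0$ for large $k$. But $F=F_{n,k}$ satisfies $A_0$,
and $g_F(0)=0$ and $g_F(n)=k$. Thus $F(g_F)=1$ and $C_0$ fails, a contradiction.

\emph{Other types.} Let $\sigma=\sigma_1\to\cdots\to\sigma_j\to\iota$ have level
at least two, so that some $\sigma_i$ is a function type. The type $\iota$ is a
retract of every type, by forming constant functions and evaluating at zero
functionals. Retractions lift through $\to$. Hence $1$ is a retract of
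$\sigma_i$, and $2$ is a retract of $\sigma_i\to\iota$ and so of $\sigma$. This
gives $e:2\to\sigma$ and $r:\sigma\to2$ with $r(e(F))=F$, defined by simply typed
$\lambda$-terms with the constant $0$. By induction on these terms, $\IFP$
proves that they preserve $\Tot$. So $\CFP$ proves
$A=\forall z\,(\Tot_\sigma(z)\to\Conc(B(r(z))))$, and $\IFP$ proves
$A^-\to\forall F\,(\Tot_2(F)\to B(F))$. By (S), $A^-$ has no realizer.\qed
\end{proof}

By Theorem~\ref{thm:all}, the formula $A^-$ in (2) does have a realizer in the
sense of $\Vdash$.

\section{Conclusion}\label{sec:concl}

Admissibility can be weakened to tameness without changing the language or the
notion of realizability. It can be dropped if functions may be nondeterministic.
Both results have a cost. The programs of Theorem~\ref{thm:tame} decide races by
interpreting program codes, and we make no claim about their efficiency. The
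programs of Theorem~\ref{thm:all} run their threads directly, but threads may
create threads, so the bound on their number provided by~\cite{BT} is lost.

\subsection{Related work}

The logic, its realizability and the facts (A1), (A2) and (S) are due to Berger
and Tsuiki~\cite{BT,BTlong}. Berger's earlier system~\cite{Berger16} extracts
programs with countably many threads. Spreen and Berger~\cite{SB}, and Berger,
Seisenberger, Spreen and Tsuiki~\cite{Gauss}, use an iterated concurrency
operator to compose concurrent computations. In~\cite{SB} this leads to an
equivalence between concurrent variants of $\mathbf{S}$ and $\mathbf{G}$. There
the operator remains part of the specification of a function, whereas our
question is when it can be erased.

Sequentializing a race by dovetailing is an old idea, and Spreen and
Berger~\cite[Sect.~1]{SB} remark that it becomes available once an operational
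semantics is fixed. Our names are a representation of domain elements of the
kind usual in computable analysis~\cite{Weihrauch}. What Theorems~\ref{thm:tame}
and~\ref{thm:types} add is an answer to when dovetailing can be done by an
element of $D$, which has no access to the code of its input.

Normann~\cite{Normann} proved that every effective total element of the Scott
model over the natural numbers, at any finite type, is equivalent to a
sequentially definable one. Theorem~\ref{thm:types} shows that there is no
analogue for $\Amb$ and specifications with several correct answers. The double
limit in its proof is of the kind used to show that there is no extensional
modulus of continuity on Baire space, an argument going back to Kreisel;
see~\cite{EX}. Schr\"oder~\cite{Schroeder} established a related shortage of
clopen sets in the space of type two functionals. The additional point here is
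that the obstruction arises from a $\CFP$ proof with a single race.

Fair operational semantics for amb are developed in~\cite{LM,CHS}. The
requirement that all outcomes of a nondeterministic realizer be correct is the
demonic realizability of Cohen, Abreu Faro and Tate~\cite{CFT}. Castro, Cohen,
Grunfeld and Miquey~\cite{CCGM} study simulations between such effectful models.
The relation $\Vdash$ follows this pattern. The contribution of
Sect.~\ref{sub:all} is its soundness for restriction, bottom-avoiding choice and
nested fixed points, and its link to realizability in $D$.

\subsection{Further directions for research}

Tameness is not necessary for each individual formula, and we have not
characterized semantically the premises $P$ for which $\Conc$ can always be
erased from~(\ref{eq:spec}). It would also be useful to identify the $\CFP^+$
proofs whose programs need only a bounded number of threads.

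\appendix
\section{Proofs}\label{app}

\subsection*{Lemma~\ref{lem:names} (operations on names)}

Let $p\,n=\#K_n$ and $q\,n=\#L_n$.

(1) Let $(p\cdot q)\,n=\#(K_n\,L_n)$, which is a recursive function of $p\,n$
and $q\,n$. Application in $D$ is continuous, so the $\val{K_n\,L_n}$ increase
to $a\,b$.

(2) The program $\mathsf{race}$ runs through all pairs $(n,k)$. It returns
$\Left(\Nil)$ if $K_n$ reaches a weak head normal form within $k$ steps of
$\rightsquigarrow$. Otherwise it returns $\Right(\Nil)$ if $L_n$ does, and
otherwise it goes on. Each test is a total recursive predicate of numerals. Now
$a\neq\bot$ iff some $\val{K_n}\neq\bot$, and likewise for $b$. By (A1) the
search succeeds and its answer is correct.

(3) The infinite unfolding of $\rho$ has finitely many distinct subtrees. For
these types we define simultaneously $\mathsf{quote}_\sigma\,a\,0=\#\bot$ and
\begin{align*}
\mathsf{quote}_{\one}\,a\,(n+1)&=\#\Nil,\\
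\mathsf{quote}_{\sigma+\sigma'}\,\Left(a)\,(n+1)&=\#\Left(K),\\
\mathsf{quote}_{\sigma+\sigma'}\,\Right(b)\,(n+1)&=\#\Right(L),\\
\mathsf{quote}_{\sigma\times\sigma'}\,\Pair(a,b)\,(n+1)&=\#\Pair(K,L),
\end{align*}
where $\#K=\mathsf{quote}_\sigma\,a\,n$ and
$\#L=\mathsf{quote}_{\sigma'}\,b\,n$. By induction on $n$, for a total tree
$a:\sigma$ the number $\mathsf{quote}_\sigma\,a\,n$ codes the cut-off of $a$ at
depth $n$.\qed

\subsection*{Lemma~\ref{lem:normal} (normal forms)}

All connectives are provably antitone in premises and monotone in their other
arguments. For $\Conc$ this is (Conc-mp). For restriction it follows from
(Rest-bind), (Rest-return) and (Rest-antimon). For fixed points it follows by
induction and coinduction. Substituting a non-Harrop predicate for a variable
preserves strictness. Hence these derivations stay well formed if each Harrop
(co)induction predicate $P$ is replaced by the equivalent
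$\lambda\vec x\,(P(\vec x)\lor\False)$. We use this in the structural inductions
below.

(a) Every total formula $P$ is equivalent in $\IFP$ to a data formula $P^d$.
Indeed, $\forall x\,(\NN(x)\to B(x))$ is equivalent to $Y(0)$, where
$Y(x)\eqnu B(x)\land Y(x+1)$. The former gives $\NN\subseteq Y$ by coinduction,
and so $Y(0)$. Conversely, $Y(0)$ gives $\NN\subseteq Y$ by induction, and
$Y(x)$ implies $B(x)$.

(b) If all $\Conc$ in an expression $E$ are negative and all restrictions are
positive, then $\CFP$ proves $E\subseteq E^-$. With the polarities reversed, it
proves $E^-\subseteq E$. This is a simultaneous induction on $E$. In the first
claim, $\rt{C}{B}$ implies $C\to B$ by (Rest-mp), and hence $C^-\to B^-$. In the
second, $B^-$ implies $B$, and hence $\Conc(B)$ by (Conc-return).

Now define $E^*$, starting from $A$. If $E$ is not on the spine, put $E^*=E^-$.
On the spine put
\begin{gather*}
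(P\to B)^*=(P^-)^d\to B^*,\qquad
(\rt{C}{B})^*=\neg\neg C^-\to B^*,\\
\Conc(B)^*=\Conc(B^*\lor\False),
\end{gather*}
and let $*$ commute with all other constructions. The first clause makes sense
by (T3). Every implication on the spine of $A^*$ comes from one of the first two
clauses, and $\neg\neg C^-$ is Harrop. So $A^*$ is well formed and normal.

We prove $E\subseteq E^*$ by induction. An expression at which the definition
leaves the spine has no s.p.\ $\Conc$. By (T1) and (T2), the first part of (b)
applies to it. Likewise the second part applies to the premises on the spine, so
$(P^-)^d\to P$ and $C^-\to C$. This settles implication. By (Rest-stab) and
(Rest-mp), $\rt{C}{B}$ implies $\neg\neg C\to B$, which settles restriction. The
case of $\Conc$ is (Conc-mp), and the other cases are monotonicity.

Finally, $(E^*)^-\subseteq E^-$ follows by induction from $P^-\to(P^-)^d$,
$C^-\to\neg\neg C^-$ and $B\lor\False\to B$.\qed

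\subsection*{Lemma~\ref{lem:total} (realizers of data formulas)}

Let $S$ be the set of all realizers of quasi-closed data formulas, under all
values of the first-order variables. It suffices to show that each $a\in S$ is a
data constructor applied to elements of $S$. Let $a\re P$. If $P$ is Harrop,
then $a=\Nil$.

Otherwise walk down from the root of $P$ through quantifiers, applications,
abstractions and binders. At a conjunction with one Harrop conjunct, continue
with the other conjunct. All expressions on this walk are non-Harrop. The walk
cannot end in a predicate variable, for then $P$ would have no s.p.\ disjunction
and would be Harrop. So it ends in a disjunction or in a conjunction of two
non-Harrop formulas.

We use induction on the length of the walk. For length zero the claim is the
definition of realizability. Otherwise the same $a$ realizes the next expression
on the walk, for suitable values of the first-order variables. For $\forall$
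this uses that sorts are nonempty. At a binder we unfold the fixed point, which
gives a quasi-closed data expression again. Unfolding substitutes a non-Harrop
predicate for a variable that is not on the walk. It changes neither the Harrop
status of any subexpression nor the length of the remaining walk.\qed

\subsection*{Lemma~\ref{lem:res} (Resolution)}

Every $\Conc$ in $A$ is applied to a disjunction, so a subexpression $E$ is
Harrop iff $E^-$ is. Apart from $\Conc$ itself, the same clause of
Sect.~\ref{sub:real} therefore applies to $E$ and to $E^-$. Inspection of the
equations then shows that the programs $\res_E$ have the stated types.

For sets $S,S'$ of pairs $(\vec x,a)$, write $S\preceq_E S'$ if
$(\vec x,\res_E\,a\,p)\in S'$ whenever $(\vec x,a)\in S$ and $p$ names $a$. We
show by induction on $E$, for all values of the first-order variables:
\begin{quote}
If $\zeta,\theta$ interpret the free predicate variables of $E$ and
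$\zeta(X)\preceq_X\theta(X)$ for each of them, then
$\rea(E)\zeta\preceq_E\rea(E^-)\theta$.
\end{quote}
The case $E=A$ is the lemma.

If $E$ is not on the spine, it is quasi-closed and contains no $\Conc$. Then
$E^-=E$ and $\res_E\,a\,p=a$. If $E$ is a variable, the claim is the assumption.
For quantifiers, abstractions, applications and conjunctions with a Harrop
conjunct, neither the realizer nor the program changes, and the induction
hypothesis applies directly. For the other conjunctions and for disjunctions it
applies to the components, since $\overline{F}\cdot p$ names $F\,a$ by
Lemma~\ref{lem:names}(1).

Let $E$ be an implication. A realizer $a$ has type $\tau(E)$ and $p:\name$. So
$\res_E\,a\,p:\tau(E^-)$, as realizability requires. If $E$ is $H\to B$ and
$\reah(H)$ holds, the induction hypothesis applies to $a$ and $p$. Suppose $E$
is $P\to B$ with $P$ non-Harrop, and let $b\re P$. Here $P=P^-$ is a
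quasi-closed data formula, so $\tau(P)$ contains neither $\Rightarrow$ nor
$\mathbf{A}$. By Lemmas~\ref{lem:total} and~\ref{lem:names},
$p\cdot\mathsf{quote}_{\tau(P)}\,b$ names $a\,b$. As $a\,b$ realizes $B$, the
induction hypothesis shows that $\res_E\,a\,p\,b$ realizes $B^-$.

Let $E=\Conc(B)$ and $a=\Amb(b_1,b_2)$. Then $\overline{\kappa_i}\cdot p$ names
$b_i$, and not both $b_i$ are $\bot$. By Lemma~\ref{lem:names}(2) the race
selects an $i$ with $b_i\neq\bot$. This $b_i$ realizes $B$. By the induction
hypothesis $\langle B,\kappa_i\rangle$ realizes $B^-$, which is $E^-$.

Let $E=\Box(\lambda X\,Q)$. The relations $\preceq_E$, $\preceq_X$ and
$\preceq_Q$ coincide. By the induction hypothesis, $S\preceq_E S'$ implies
\[
\rea(Q)\zeta[X:=S]\ \preceq_E\ \rea(Q^-)\theta[X:=S'].
\]
Lemma~\ref{lem:transfer} gives the claim for both $\mu$ and $\nu$.\qed

\subsection*{Lemma~\ref{lem:harrop} (Harrop formulas)}

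Let $E$ range over the s.p.\ subexpressions of $H$. Their premises do not
contain free the predicate variables bound at s.p.\ positions of $H$. Let $h(E)$
be the classical meaning of $E$ when such a premise $C$ is counted as true iff
$\VV(C)\neq\emptyset$. Define simultaneously $c_E=\Nil$ for equations and
predicate constants,
\[
c_{B\land C}=\Pair(c_B,c_C),\qquad c_{C\to B}=\lambda a.\,c_B,\qquad
c_X=c_{\Box(\lambda X\,Q)}=\Left(c_Q),
\]
and $c_E=c_{E'}$ if $E$ arises from $E'$ by a quantifier, abstraction or
application. We prove two implications by separate inductions on $E$. In each we
assume that the interpretations of the free s.p.\ predicate variables under
$\VV$ and under $h$ satisfy it.
\begin{enumerate}
\item[(i)] If $\VV(E)(\vec x)\neq\emptyset$, then $h(E)(\vec x)$.
\item[(ii)] If $h(E)(\vec x)$, then $c_E\in\VV(E)(\vec x)^\Downarrow$.
\end{enumerate}
The cases of the connectives and quantifiers follow from three facts:
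$S^\Downarrow$ is empty iff $S$ is, $(\cdot)^\Downarrow$ is monotone, and it
commutes with intersections of nonempty families. For $E=\Box(\lambda X\,Q)$
apply Lemma~\ref{lem:transfer}. In (i) relate $(\vec x,V)$ to $\vec x$. In (ii)
relate $\vec x$ to $(\vec x,\Left(c_Q))$. The hypothesis of that lemma is then
the induction hypothesis for $Q$.

Together, (i) and (ii) give the first assertion, and they show that
$\VV(H)\neq\emptyset$ iff $h(H)$. The premises in an nc formula are smaller nc
formulas. By induction on its size, $h(H)$ is therefore its truth value.\qed

\subsection*{Lemma~\ref{lem:map} (monotonicity)}

Define programs $m_E$ simultaneously for the s.p.\ subexpressions $E$ of $Q$.
Put $m_X=f$. For a variable $Y$ bound in $Q$, let $m_Y$ be the program of its
binder. For other variables, predicate constants and equations take the
identity. Put $m_E=m_{E'}$ if $E$ arises from $E'$ by a quantifier, abstraction,
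application or $\Conc$. Finally,
\begin{align*}
m_{B\land C}\,\Pair(a,b)&=\Pair(m_B\sa a,m_C\sa b),\\
m_{B\lor C}\,\Left(a)&=\Left(m_B\sa a),\\
m_{B\lor C}\,\Right(b)&=\Right(m_C\sa b),\\
m_{C\to B}\,v&=\lambda a.\,m_B\sa(v\,a),\\
m_E\,\Left(a)&=\Left(m_{E'}\sa a)\qquad
 (E=\rt{C}{E'}\text{ or }E=\Box(\lambda Y\,E')).
\end{align*}
Consider two environments that give $X$ the values $S$ and $S'$ and agree on the
other free variables of $Q$. For each $Y$ bound in $Q$ and free in $E$, let them
have values $S_Y,S'_Y$ with $m_Y:S_Y\rightarrowtail S'_Y$. We show by induction
that $m_E$ maps the first interpretation of $E$ to the second, in the sense of
$\rightarrowtail$.

Premises have the same interpretation in both environments. So the cases
$\land,\lor,\to$ follow from Lemma~\ref{lem:eval}(1,2). For the quantifiers,
note that $m_E$ is applied to a value, which lies in all, respectively one, of
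the instances. For $\rt{C}{B}$, Lemma~\ref{lem:eval}(2) shows that all values of
$m_B\sa M$ are correct if those of $M$ are, and that $m_B\sa M$ then terminates
if $M$ does.

For $\Box(\lambda Y\,E')$ apply Lemma~\ref{lem:transfer}, with $U=U'$ the set of
all pairs $(\vec x,\Left(M))$. Relate $(\vec x,\Left(M))$ to
$(\vec x,\Left(m_{E'}\sa M))$. Then $S_Y\preceq S_Y'$ means exactly
$m_Y:S_Y\rightarrowtail S_Y'$, so the induction hypothesis for $E'$ supplies the
hypothesis of the lemma.\qed

\subsection*{Theorem~\ref{thm:all} (Program Extraction for all formulas)}

For each derivation of $A$ from assumptions $A_1,\ldots,A_n$ we construct a
program $M$ with free variables among $a_1,\ldots,a_n$ such that
$M[\vec N/\vec a]\Vdash A$ whenever $N_i\Vdash A_i$. This is to hold for all
interpretations of the free first-order and predicate variables. We use
induction on the derivation, and Lemma~\ref{lem:eval} throughout. Below, the
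realizers of the premises of a rule are taken after the substitution.

\emph{Logic and axioms.} The rules for $\land,\lor,\to$ are realized by
constructors, case analysis, abstraction and application. In each elimination
the main premise stands in a frame, so Lemma~\ref{lem:eval}(2) applies. The
rules for $\forall$, the introduction of $\exists$ and the replacement of equals
leave the realizer unchanged. Reflexivity is realized by $\Nil$. For the
elimination of $\exists$, let $M\Vdash\exists x\,A$ and
$L\Vdash\forall x\,(A\to B)$ with $x$ not free in $B$. Each value $V$ of $M$
lies in $\VV(A)$ for some $x$, so $L\,V\Vdash B$. Hence $L\sa M\Vdash B$. Strict
application is essential here, because it fixes the witness before $M$ can be
copied. Axioms are realized by Lemma~\ref{lem:harrop}.

\emph{Fixed points.} Let $\Phi=\lambda X\,Q$. By structural induction,
$\VV(\Phi(P))=\VV_{\VV(P)}(Q)$. So closure is realized by
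$\lambda a.\,\Left(a)$ and coclosure by $\unl$.

For induction let $s\Vdash\Phi(P)\subseteq P$, and define $f$ by
\[
f\,\Left(a)=s\,(m_Q[f]\sa a).
\]
Let $S=\{(\vec x,V)\mid f\,V\Vdash P(\vec x)\}$, so that
$f:S\rightarrowtail\VV(P)$. If $M\in\VV_S(Q)(\vec x)^\Downarrow$, then
$m_Q[f]\sa M\Vdash\Phi(P)(\vec x)$ by Lemma~\ref{lem:map}. Hence
$f\,\Left(M)\Vdash P(\vec x)$. Thus $S$ is closed under~(\ref{eq:op}) and
contains $\VV(\mu\Phi)$. It follows that
$\lambda a.\,f\sa a\Vdash\mu\Phi\subseteq P$.

For coinduction let $s\Vdash P\subseteq\Phi(P)$, and define $f$ by
\[
f\,a=\Left(m_Q[f]\sa(s\,a)).
\]
Let $S=\{(\vec x,\Left(m_Q[f]\sa(s\,V)))\mid(\vec x,V)\in\VV(P)\}$, so that
$f:\VV(P)\rightarrowtail S$. For $(\vec x,V)\in\VV(P)$, Lemma~\ref{lem:map}
gives $m_Q[f]\sa(s\,V)\in\VV_S(Q)(\vec x)^\Downarrow$. Thus $S$ is contained in
its image under~(\ref{eq:op}), and so in $\VV(\nu\Phi)$. It follows that
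$\lambda a.\,f\sa a\Vdash P\subseteq\nu\Phi$.

\emph{Restriction.} We have $\VV(\False)=\emptyset$. Hence
$\VV(\neg A)\neq\emptyset$ iff $\VV(A)=\emptyset$. Moreover, if
$M\Vdash\rt{A}{B}$, then
\begin{equation}\label{eq:unl}
\Val(\unl\,M)\subseteq\VV(B),\quad\text{and}\quad
\unl\,M\text{ terminates if }\VV(A)\neq\emptyset.
\end{equation}
Let $M$ and $N$ realize the first and second premise of the rule in question.

(Rest-intro) is realized by $\Left(L)$, where
\[
L=\caseof{M\,c_A}\{\Left(\_)\to\Left(c_{B_0});\
 \Right(\_)\to\Right(c_{B_1})\}.
\]
If $\VV(A)\neq\emptyset$, then $M\,c_A\Vdash B_0\lor B_1$. So $L$ terminates,
and it selects only sides $i$ with $\VV(B_i)\neq\emptyset$, for which
$c_{B_i}\Vdash B_i$. If $\VV(A)=\emptyset$, the second premise shows that both
$\VV(B_i)$ are nonempty. Then both possible values of $L$ lie in
$\VV(B_0\lor B_1)$, whatever $M\,c_A$ does.

(Rest-bind) is realized by
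$\Left((\lambda b.\,\unl\,(N\,b))\sa(\unl\,M))$. To see this,
apply~(\ref{eq:unl}) to $M$, and to $N\,V$ for each value $V$ of $\unl\,M$.

(Rest-return) is realized by $\Left(M)$, (Rest-mp) by $\unl\,M$, and (Rest-efq)
by $\Left(\bot)$. For (Rest-antimon) and (Rest-stab) the realizer of the given
restriction can be kept. Indeed, $\VV(A)$ is nonempty if $\VV(A')$, respectively
$\VV(\neg\neg A)$, is.

(Rest-or) is realized by $\Left(\Amb(\unl\,M,\unl\,N))$, by~(\ref{eq:unl}) and
Lemma~\ref{lem:eval}(3).

\emph{Concurrency.} (Conc-lem) is realized by $\Amb(\unl\,M,\unl\,N)$. All
values of both threads lie in $\VV(B)$. One of $\VV(A)$ and $\VV(\neg A)$ is
nonempty, so one thread terminates, and Lemma~\ref{lem:eval}(3) applies.
(Conc-return) and (Conc-elim) are realized by $M$, and (Conc-mp) by $M\,N$.

This completes the induction. The first assertion follows since
$\VV(A)=\VV(A')$. In $\CFP^+$, $\Conc(B)$ is equivalent to $B$, and $\rt{C}{B}$
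implies $C\to B$. So if all restrictions in $A$ are positive, $\CFP^+$ proves
$A\to A^-$ by monotonicity, and the second assertion follows from the first.\qed

\subsection*{Theorem~\ref{thm:out} (Observation)}

We define $o_E$ simultaneously for the s.p.\ subexpressions $E$ of $A$,
descending until a Harrop formula is reached. Since $A$ is observable, such a
formula is nc, and we put $o_H\,v=\Nil$. For non-Harrop $E$, with the clauses
mentioning $H$ taking precedence,
\begin{align*}
o_{H\land B}\,\Pair(a,b)&=o_B\sa b,&
o_{B\land H}\,\Pair(a,b)&=o_B\sa a,\\
o_{H\to B}\,v&=o_B\sa(v\,c_H),&
o_{\Box(\lambda X\,Q)}\,\Left(a)&=o_Q\sa a,\\
o_{B\lor C}\,\Left(a)&=\Left(o_B\sa a),&
o_{B\lor C}\,\Right(b)&=\Right(o_C\sa b),
\end{align*}
and $o_{B\land C}\,\Pair(a,b)=\Pair(o_B\sa a,o_C\sa b)$. A variable gets the
program of its binder. Quantifiers, abstractions and applications leave the
program unchanged.

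First, for \emph{every} closed $N$, all results of $o_E\sa N$ have type
$\tau(E)$. Indeed, each clause either produces a constructor of $\tau(E)$ or
passes on to an expression of the same type. By induction on the length of the
reduction, every value of $o_E\sa N$ consists of a constructor of $\tau(E)$ and
arguments $o_{E'}\sa N'$, where the $\tau(E')$ are the corresponding component
types. So all cut-offs of a result have type $\tau(E)$, and hence so does the
result.

Next we show by induction on $E$: if $(\vec x,V)\in\VV(E)$ and
$d\in\out(o_E\,V)$, then $(\vec x,d)\in\rea(E)$, provided the interpretations of
the free predicate variables satisfy the same implication. We use that, for
terminating $M$,
\begin{equation}\label{eq:out}
\out(o_E\sa M)=\textstyle\bigcup_{V\in\Val(M)}\out(o_E\,V).
\end{equation}
An nc formula $H$ with $\VV(H)\neq\emptyset$ is true by Lemma~\ref{lem:harrop}.
This settles the Harrop case. Together with~(\ref{eq:out}) and the induction
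hypothesis it settles conjunctions and disjunctions. Variables, quantifiers,
abstractions and applications are immediate. For $H\to B$ we have $d:\tau(B)$ by
the previous paragraph. If $H$ is true, then $V\,c_H\Vdash B$, and so $d\re B$
by~(\ref{eq:out}) and the induction hypothesis. For $\Box(\lambda X\,Q)$ apply
Lemma~\ref{lem:transfer}, relating $(\vec x,V)$ to $(\vec x,d)$ when
$d\in\out(o_X\,V)$. Since $o_X\,\Left(M)\dstep o_Q\sa M$, the hypothesis of that
lemma follows from~(\ref{eq:out}) and the induction hypothesis for $Q$.

The theorem follows from the case $E=A$ and~(\ref{eq:out}).\qed

\end{document}
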